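# Volume and time dependence of entropy-current fluctuations in multistable chemical reaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the first-order phase transition of Schlögl's model, the fluctuations of the entropy production grow exponentially with the volume. This behavior has been explained with effective two-state models. We prove, for confined reversible mass-action networks with any number of species, that the variance of every current is fixed by the stationary state up to a power of the volume, uniformly in the observation time. For networks with finitely many attractors, we obtain the growth exponent on every exponential timescale. If this exponent is negative and the dominant attractor is a linearly stable fixed point, the diffusion coefficient converges to its Gaussian value. In Schlögl's model, the long-time fluctuations are thus exponential if the larger barrier is less than twice the smaller one, and bounded if it is more than twice as large. With three attractors, the exponent at a first-order transition can exceed the barrier between the coexisting phases by an arbitrary factor.

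## I. Introduction

Chemical networks driven by chemostats can have several attractors, as in Schlögl's model [1]. In a large volume, the stationary distribution concentrates on the attractor with the lowest nonequilibrium potential. When two attractors exchange this role, the system undergoes a first-order phase transition and the mean entropy production jumps [2].

Nguyen and Seifert [3] found that, at this transition of Schlögl's model, the diffusion coefficient of the entropy production grows exponentially with the volume. Using numerics and a two-state model, they identified the exponent with the potential barrier, and they expected the result to extend to any network. Two-state models also describe noise in bistable conductors [4], finite observation times [5] and driven resonators [6]. These works assume the reduction to two states and do not control its error. Tamano and Saito [7] have recently treated general networks with the volume sent to infinity first. In that limit no exponential growth occurs, and they raise the question of the dependence on the observation time.

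The closest rigorous work known to us is by Dupuis and Wu [8]. They consider small-noise diffusions on a compact manifold, with finitely many equilibria and a single dominant one. For sufficiently long times, they bound the variance of time averages from above on the exponential scale, and they show that the bound is tight in a special case.

We derive three results directly from the chemical master equation. First, a static formula gives the diffusion coefficient of any current at any observation time, with matching upper and lower bounds up to a power of the volume. It needs no assumption on the attractors. Second, we obtain the growth exponent for networks with finitely many attractors, including limit cycles. Third, we prove convergence to the Gaussian value when this exponent is negative.

For two attractors, our exponent agrees with what the two-state formulas of Refs. [3,5] suggest. A long-time term of the same type appears in the bound of Ref. [8]. Our method borrows level sets from Cheeger inequalities [9] and pass heights from simulated annealing [10]. The idea that irreversibility costs only a power of the number of states is known for directed Laplacians [11].

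In Sec. II, we define the networks and their currents. In Sec. III, we derive the static formula. In Sec. IV, we evaluate it for large volumes and discuss two examples. Section V concludes.

## II. Reaction networks and entropy production

### A. Model definition

We consider $d$ species in a volume $\Omega$. Each of finitely many reactions $\rho$ consumes the molecules $\nu_\rho\in\mathbb N^d$ and has a reverse $-\rho$. It changes the copy numbers $n$ by $S_\rho=\nu_{-\rho}-\nu_\rho$ at the rate

$$w_\rho(n)=\Omega k_\rho\prod_{s=1}^d\prod_{l=0}^{\nu_{\rho s}-1}\frac{n_s-l}{\Omega}.\tag{1}$$

The constants $k_\rho>0$ include the chemostat concentrations. With $\nabla_\rho g(n)=g(n+S_\rho)-g(n)$ and $v_\rho(x)=k_\rho x^{\nu_\rho}$, the generator and the rate equation read

$$Lg=\sum_\rho w_\rho\nabla_\rho g,\qquad \dot x=F(x)\equiv\sum_\rho S_\rho v_\rho(x).\tag{2}$$

Let $\mathcal S\neq\{0\}$ be the span of the $S_\rho$. We fix a concentration $x^\circ$ with positive components and set $\mathcal X=(x^\circ+\mathcal S)\cap[0,\infty)^d$. The state space $\Lambda$, which may be infinite, consists of the states reachable from some $n^\circ\in\Omega\mathcal X$ with $n^\circ/\Omega\to x^\circ$. Two states are *neighbors* if one reaction connects them.

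We assume that the network is *confined*. This means that there are functions $U=U_\Omega$ and positive constants $c,C,K_0$, independent of $\Omega$, such that

$$c|n|\le U(n)\le C\Big(\Omega+\frac{|n|^2}{\Omega}\Big),\qquad Le^{U}\le-e^{U}\ \text{ for }|n|>K_0\Omega.\tag{3}$$

This condition holds whenever $\mathcal X$ is bounded. It holds for Schlögl's model with $U=n$. It also holds for mass-conserving reactions supplemented by inflow and outflow of every species, with $U$ the total mass.

### B. Entropy production

A current $Z(t)$ increases by a fixed number $\gamma_\rho$ in each reaction $\rho$. The choice $\gamma_\rho=\ln(k_\rho/k_{-\rho})$ gives the entropy production in the medium [3,7]. Our results hold for any choice.

The process starts in its stationary distribution $\pi$. We write $\langle\cdot\rangle$ for stationary averages and $\|g\|^2=\langle g^2\rangle$. The local current, the mean current and the diffusion coefficient are

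$$j(n)=\sum_\rho\gamma_\rho w_\rho(n),\qquad J_\Omega=\frac{\langle j\rangle}{\Omega},\qquad D(t)=\frac{\operatorname{Var}Z(t)}{2t\Omega}.\tag{4}$$

The quantity studied in Ref. [3] is $D(\infty)=\lim_{t\to\infty}D(t)$.

All estimates below are meant for sufficiently large $\Omega$. The positive constants $c,C,a$ may change from line to line and do not depend on $\Omega$ or $t$. We write $P$ for any factor bounded by $\Omega^a$, and $P_\varepsilon$ for any factor bounded by $(\Omega+|\ln\varepsilon|)^a$.

## III. Chemical master equation

### A. Stationary solution

Equation (3) implies $Le^U\le-e^U+e^{C\Omega}$ everywhere. By the Foster–Lyapunov criteria [12], the process is nonexplosive and exponentially ergodic, so that $D(\infty)$ exists. The same criteria give $\langle e^U\rangle\le e^{C\Omega}$, and hence

$$\pi(n)\le e^{C\Omega-c|n|}.\tag{5}$$

All moments of $n/\Omega$ are therefore bounded. At most $P_\varepsilon$ states have $\pi(n)\ge\varepsilon$, and their sizes and rates, as well as those of their neighbors, are at most $P_\varepsilon$. Splitting the sum at $|n|=C(\Omega+|\ln\varepsilon|)$, we also find for each $q\ge0$

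$$\sum_{n:\,\pi(n)<\varepsilon}\pi(n)(\Omega+|n|)^q\le\varepsilon P_\varepsilon.\tag{6}$$

We call a connected component of $\{n:\pi(n)\ge\varepsilon\}$ a *well at level $\varepsilon$*. We fix $K\ge K_0$ such that $B=\{n\in\Lambda:|n|\le K\Omega\}$ has probability at least $1/2$.

Every nonzero rate is at least $1/P$. Moreover, stationarity gives

$$\pi(n+S_\rho)\sum_{\rho'}w_{\rho'}(n+S_\rho)\ge\pi(n)w_\rho(n).\tag{7}$$

For $|n|\le C\Omega$, neighboring probabilities thus differ by at most a factor $P$. In Appendix A, we show that any two states of $B$ are joined by at most $C\Omega$ reactions within $|n|\le K\Omega+C$. Some state of $B$ has probability at least $1/P$. Therefore $B$ lies in a single well at the level

$$\varepsilon_*\equiv e^{-\Omega^2}.$$

Note that $P_\varepsilon$ is a power of $\Omega$ for $\varepsilon_*\le\varepsilon\le2$.

Let $W$ be a well at level $\varepsilon$, and let $\overline W$ consist of $W$ and its neighbors. By stationarity, transitions inside $W$ cancel in $\sum_W\pi Lg$. What remains is the flux out of $W$ minus the flux into $W$, each transition being weighted by $g$ at its end point. The two total fluxes are equal. They are at most $\varepsilon P_\varepsilon$, because $W$ is entered only from states with $\pi<\varepsilon$. Hence

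$$\Big|\sum_W\pi Lg\Big|\le\varepsilon P_\varepsilon\Big(\max_{\overline W}g-\min_{\overline W}g\Big).\tag{8}$$

We draw two consequences. First, $LU\le e^{-U}Le^U\le-1$ outside $B$. Choosing $g=U$ yields

$$\pi(W)\le\varepsilon P_\varepsilon\qquad\text{if }W\cap B=\emptyset.\tag{9}$$

Second, consider the Dirichlet form

$$\mathcal E(g)=\tfrac12\sum_{n,\rho}\pi(n)w_\rho(n)[\nabla_\rho g(n)]^2=-\langle gLg\rangle,$$

where the second equality uses only stationarity. For $\varepsilon\ge\varepsilon_*$, any two states of $\overline W$ are joined by a self-avoiding path of at most $P$ edges, each with an end in $W$. Since reactions are reversible, each such edge carries a flux of at least $\varepsilon/P$. By the Cauchy–Schwarz inequality, $g$ varies on $\overline W$ by at most $P\sqrt{\mathcal E(g)/\varepsilon}$. Equation (8) then gives

$$\Big|\sum_W\pi Lg\Big|\le P\sqrt{\varepsilon\,\mathcal E(g)}\qquad(\varepsilon\ge\varepsilon_*).\tag{10}$$

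### B. Behavior of the current fluctuations at finite volume

Let $f$ satisfy $\langle f\rangle=0$ and $|f(n)|\le C(\Omega+|n|)^q$ for some $q$. We define

$$V_f(t)=\frac1{2t}\operatorname{Var}\int_0^tf(n_u)\,du,\qquad h_u=\int_0^ue^{sL}f\,ds.$$

The function $h_u$ has finite moments of all orders and obeys $\partial_uh_u=f+Lh_u$. Thus $\partial_u\|h_u\|^2=2\langle fh_u\rangle-2\mathcal E(h_u)$, and

$$2tV_f(t)=2\int_0^t\langle fh_u\rangle\,du=\|h_t\|^2+2\int_0^t\mathcal E(h_u)\,du.\tag{11}$$

We compare this variance with the static quantity

$$\Gamma_f(t)=\sup_{\varepsilon_*\le\varepsilon\le1}\ \max_{W\text{ at level }\varepsilon}\ \frac{M_f(W)^2}{\varepsilon+\pi(W)/t},\qquad M_f(W)=\sum_{n\in W}\pi(n)f(n).\tag{12}$$

For a lower bound, we sum the identity $tf=h_t-\int_0^tLh_u\,du$ over $W$ with weight $\pi$. Equations (10) and (11) give

$$t|M_f(W)|\le\sqrt{\pi(W)}\,\|h_t\|+P\sqrt{\varepsilon t}\,\Big(\int_0^t\mathcal E(h_u)\,du\Big)^{1/2}\le P\sqrt{\pi(W)+\varepsilon t}\,\sqrt{tV_f(t)}.$$

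Therefore

$$\Gamma_f(t)\le P\,V_f(t).\tag{13}$$

For an upper bound, we first show that every $g$ with finite moments obeys

$$|\langle fg\rangle|\le P\,\Theta\,\sqrt{\mathcal E(g)+\|g\|^2/t},\qquad\Theta\equiv\sqrt{\Gamma_f(t)}+\|f\|+e^{-\Omega}.\tag{14}$$

Set $A_\theta=\{g>\theta\}$ for $\theta>0$ and $A_\theta=\{g<\theta\}$ for $\theta<0$. Then $|\langle fg\rangle|\le\int|M_f(A_\theta)|\,d\theta$. The sets $\emptyset$ and $\Lambda$ do not contribute.

For any other set $A$, let $\varepsilon_A$ be the largest probability of a state that has a neighbor on the other side of the cut between $A$ and its complement. No well at a level above $\varepsilon_A$ is cut. Hence $A$ consists of wells at level $2\varepsilon_A$ and of states with $\pi<2\varepsilon_A$. We distinguish two cases.

If $\varepsilon_A\ge\varepsilon_*$, there are at most $P$ such wells, and we bound each with Eq. (12). For the remaining states, we use the Cauchy–Schwarz inequality and Eq. (6) with $q=0$. This gives

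$$|M_f(A)|\le P\,\Theta\Big[\sqrt{\varepsilon_A}+t^{-1/2}\sum_{n\in A,\ \pi(n)\ge\varepsilon_*}\sqrt{\pi(n)}\Big].$$

An edge $(n,\rho)$ is cut for a set of $\theta$ of length $|\nabla_\rho g(n)|$. A state $n$ belongs to $A_\theta$ for a set of $\theta$ of length $|g(n)|$. The integral of the bracket is therefore at most

$$\sum_{\pi(n)\ge\varepsilon_*}\sqrt{\pi(n)}\,\Big[\sum_{\rho:\,w_\rho(n)>0}|\nabla_\rho g(n)|+t^{-1/2}|g(n)|\Big]\le P\Big[\sqrt{\mathcal E(g)}+t^{-1/2}\|g\|\Big].$$

The last step holds because the sum has at most $P$ terms and nonzero rates are at least $1/P$.

If $\varepsilon_A<\varepsilon_*$, the set $B$ is not cut. Since $M_f(A)=-M_f(\Lambda\setminus A)$, we may assume that $A$ avoids $B$. Equations (6) and (9) then give $|M_f(A)|\le\varepsilon_AP_{\varepsilon_A}$. These values of $\theta$ contribute at most

$$\sum_{\pi(n)<\varepsilon_*}\ \sum_{\rho:\,w_\rho(n)>0}\pi(n)P_{\pi(n)}|\nabla_\rho g(n)|\le P\sqrt{\mathcal E(g)}\,\Big(\sum_{\pi(n)<\varepsilon_*}\pi(n)P_{\pi(n)}\Big)^{1/2}.$$

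Applying Eq. (6) at the levels $\varepsilon_*e^{-k}$, $k\ge0$, bounds the last sum by $P\varepsilon_*$. The contribution is thus below $e^{-\Omega}\sqrt{\mathcal E(g)}$, which proves Eq. (14). The growth of $f$ enters only in this second case, so the power $P$ in Eq. (14) does not depend on $f$.

Now let $Y=\max_{u\le t}2uV_f(u)$. For $t'\le t$, Eqs. (11) and (14) yield

$$2t'V_f(t')\le2P\Theta\sqrt t\,\Big(\int_0^{t'}\big[\mathcal E(h_u)+\|h_u\|^2/t\big]du\Big)^{1/2}\le2P\Theta\sqrt{3tY/2}.$$

Hence $Y\le P\Theta^2t$, and

$$V_f(t)\le P\big[\Gamma_f(t)+\|f\|^2+e^{-2\Omega}\big].\tag{15}$$

Finally, we choose $f=j-\Omega J_\Omega$, for which $\|f\|\le C\Omega$, and write $\Gamma=\Gamma_f$. The difference between $Z(t)-\Omega J_\Omega t$ and $\int_0^tf\,du$ is a martingale of variance $t\sum_\rho\gamma_\rho^2\langle w_\rho\rangle\le C\Omega t$. Thus $|\sqrt{\Omega D(t)}-\sqrt{V_f(t)}|\le C\sqrt\Omega$. Equations (13) and (15) now give our first main result.

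**Result 1.** *For every confined reversible network and every current, there is a constant $a$ such that, for all large $\Omega$ and all $0<t\le\infty$,*

$$\Omega^{-a}\,[1+\Gamma(t)]\le1+D(t)\le\Omega^{a}\,[1+\Gamma(t)].\tag{16}$$

The case $t=\infty$ follows because the bounds are uniform in $t$ and $\Gamma(t)$ increases to $\Gamma(\infty)$.

We will need one simplification. Fix a state $z$, and define $\Gamma'_f$ as in Eq. (12) using only wells that do not contain $z$. For a well $W\ni z$, the sum $-M_f(W)$ consists of the contributions of the other wells and of the states with $\pi<\varepsilon$. Hence $|M_f(W)|\le P(\sqrt{\Gamma_f'}+\|f\|)\sqrt{\varepsilon+1/t}$. Since $\pi(W)\ge\pi(z)$, we obtain

$$\Gamma_f(t)\le P\,\big[\Gamma_f'(t)+\|f\|^2\big]/\pi(z).\tag{17}$$

## IV. Multistate landscape

### A. Stationary solution

In Appendix A, we show that every diverging sequence of volumes has a subsequence along which

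$$-\Omega^{-1}\ln\pi(n)-\phi(n/\Omega)\to0\tag{18}$$

uniformly for bounded $n/\Omega$. The nonequilibrium potential $\phi$ is continuous on $\mathcal X$, has minimum zero, and obeys $\phi(x)\ge c|x|-C$. From now on, we work along such a sequence. For the examples in Sec. IV C, the product formula for birth–death processes gives convergence along all volumes.

The *pass height* $\Phi(x,x')$ is the infimum of $\max\phi$ over continuous paths from $x$ to $x'$ in $\mathcal X$. It satisfies $\Phi(x,x')\le\max\{\Phi(x,x''),\Phi(x'',x')\}$.

We now assume that the rate equation has finitely many attractors $\mathcal A_i$ whose basins together are dense in $\mathcal X$. The attractors are disjoint, compact and asymptotically stable, and each is the limit set of some trajectory. The basin boundaries may be arbitrary. Appendices A and B establish three properties.

- **(L1)** Let $n/\Omega\to x$, $n'/\Omega\to x'$ and $-\Omega^{-1}\ln\varepsilon\to u$. For large $\Omega$, the states $n$ and $n'$ share a well at level $\varepsilon$ if $u>\Phi(x,x')$, and they do not if $u<\Phi(x,x')$.
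- **(L2)** The potential has a constant value $\phi_i$ on $\mathcal A_i$ and is strictly larger on the rest of its basin.
- **(L3)** For every $x$ outside the attractors, there is an $i$ with $\phi_i<\phi(x)$ and $\Phi(x,\mathcal A_i)=\phi(x)$.

We call an attractor *dominant* if $\phi_i=0$. By (L3), there is at least one, which we label $\mathcal A_1$. We set $\Phi_i=\Phi(\mathcal A_i,\mathcal A_1)$. By (L2), $\Phi_i>\phi_i$ for $i\ne1$.

Passing to a further subsequence, we let $J=\lim J_\Omega$. We let $J_i$ be the limit of the mean of $j/\Omega$ conditioned on a small neighborhood of $\mathcal A_i$. For a fixed point or a limit cycle, $J_i$ is the time average of $\bar j(x)=\sum_\rho\gamma_\rho v_\rho(x)$ on the attractor, see Appendix B. The mean $J$ is a convex combination of the $J_i$ of the dominant attractors.

### B. Behavior of the entropy production at and away from the phase transition

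We let the observation time depend on the volume, with $\Omega^{-1}\ln t\to\tau\in[0,\infty]$. The choice $t=\infty$ is included. We define

$$\delta(\tau)=\max_{i\ne1}\ \min\{\tau-\phi_i,\ \Phi_i-2\phi_i\},\tag{19}$$

with $\delta=-\infty$ if there is a single attractor.

Choose states $z$ such that $z/\Omega$ converges to a point of $\mathcal A_1$. We claim that, for each $\eta>0$ and large $\Omega$, every well $W\not\ni z$ at a level $\varepsilon\ge\varepsilon_*$ satisfies

$$\pi(W)\le e^{\eta\Omega}\varepsilon\qquad\text{or}\qquad\min\Big\{\frac{\pi(W)^2}{\varepsilon},\ t\,\pi(W)\Big\}\le e^{(\delta+\eta)\Omega}.\tag{20}$$

Suppose that a sequence of wells violates both inequalities. By Eq. (9), these wells meet $B$. Since they do not contain $z$, property (L1) shows that $-\Omega^{-1}\ln\varepsilon$ is bounded. Along a subsequence, it converges to some $u$, and the most probable state of $W$, divided by $\Omega$, converges to some $x$. Then $\pi(W)=e^{-\Omega\phi(x)+o(\Omega)}$ and $\phi(x)<u\le\Phi(x,\mathcal A_1)$.

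By (L2) and (L3), there is an $i$ with $\phi_i\le\phi(x)=\Phi(x,\mathcal A_i)$. Thus $u\le\max\{\phi(x),\Phi_i\}$, which forces $u\le\Phi_i$ and $i\ne1$. It follows that $\min\{u-2\phi(x),\tau-\phi(x)\}\le\delta$. This contradicts the violation of the second inequality and proves the claim.

Since $|M_f(W)|\le P\pi(W)$, each term of $\Gamma'_f$ is at most $P\min\{\pi(W)^2/\varepsilon,\,t\pi(W)\}$. We have $\pi(z)=e^{-o(\Omega)}$, so Eqs. (16), (17) and (20) give

$$\limsup\ \Omega^{-1}\ln[1+D(t)]\le\max\{\delta(\tau),0\}.\tag{21}$$

For a lower bound, take an attractor with $J_i\ne J$. Take $u>\phi_i$ such that $\Phi(\mathcal A_i,\mathcal A_k)>u$ for all $k\neq i$ with $\phi_k\le\phi_i$. Let $W$ be the well at level $e^{-\Omega u}$ that contains a neighborhood of $\mathcal A_i$.

Every limit point $x$ of $W/\Omega$ has $\Phi(x,\mathcal A_i)\le u$. If $x\notin\mathcal A_i$, then $\phi(x)>\phi_i$. Indeed, otherwise $x$ would lie in, or by (L3) be connected below $u$ to, another attractor with $\phi_k\le\phi_i$. The distribution conditioned on $W$ therefore concentrates on $\mathcal A_i$, and

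$$M_f(W)=\Omega\,\pi(W)\,[J_i-J+o(1)],\qquad\pi(W)=e^{-\Omega\phi_i+o(\Omega)}.$$

Inserting this well into Eq. (16), we obtain

$$\liminf\ \Omega^{-1}\ln[1+D(t)]\ge\min\{\tau-\phi_i,\ u-2\phi_i\}.\tag{22}$$

If the maximum in Eq. (19) is attained at a single $i$, every $u\in(\phi_i,\Phi_i)$ is admissible. Indeed, an attractor $k\neq i$ with $\phi_k\le\phi_i$ and $\Phi(\mathcal A_i,\mathcal A_k)<\Phi_i$ would have $k\neq 1$ and $\Phi_k\ge\Phi_i$, and it would be a second maximizer.

If exactly two attractors $\mathcal A_1,\mathcal A_2$ are dominant and $J_1\ne J_2$, at least one of these currents differs from $J$. For that attractor, every $u\in(0,\Phi_2)$ is admissible. We have thus proved our second main result.

**Result 2.** *The upper bound (21) always holds. Suppose that the maximum in Eq. (19) is attained at a single $i$. Suppose also that either $J_i\ne J$, or $\mathcal A_1$ and $\mathcal A_i$ are the only dominant attractors and $J_i\ne J_1$. Then*

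$$\lim_{\Omega\to\infty}\ \Omega^{-1}\ln[1+D(t)]=\max\{\delta(\tau),0\}.\tag{23}$$

*Whenever exactly two attractors $\mathcal A_1,\mathcal A_2$ are dominant and $J_1\ne J_2$, the lower limit is at least $\min\{\tau,\Phi_2\}$.*

Each attractor contributes its probability $e^{-\Omega\phi_i}$ multiplied by a time. This time is the smaller of $e^{\Omega\tau}$ and $e^{\Omega(\Phi_i-\phi_i)}$. For two coexisting attractors and $t=\infty$, Eq. (23) proves the barrier law of Ref. [3] for any number of species.

For $\delta<0$, only $\mathcal A_1$ is dominant, and Eq. (21) shows that the growth is subexponential. In Appendix C, we use the finite-volume bound (15) to determine the limit.

**Result 3.** *Let $t\to\infty$ and $\delta(\tau)<0$. Suppose that $\mathcal A_1$ is a fixed point $x_1$ with positive components, and that all eigenvalues of the Jacobian $F'(x_1)$ on $\mathcal S$ have negative real parts. Then*

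$$D(t)\to D_{\rm G}\equiv\frac12\sum_\rho v_\rho(x_1)\,(\gamma_\rho+y\cdot S_\rho)^2,\tag{24}$$

*where $y\in\mathcal S$ solves $y\cdot F'(x_1)\xi=-\nabla\bar j(x_1)\cdot\xi$ for all $\xi\in\mathcal S$.*

The expression $D_{\rm G}$ is the Gaussian value obtained by sending the volume to infinity first [7]. Under the hypotheses of Results 2 and 3, the long-time and large-volume limits therefore commute for $\delta(\infty)<0$ and fail to commute for $\delta(\infty)>0$.

### C. Examples

For one species with total birth and death rates $v_+(x)$ and $v_-(x)$, the potential obeys $\phi'=\ln(v_-/v_+)$. In Schlögl's model,

$$v_+=k_1x^2+k_2,\qquad v_-=k_{-1}x^3+k_{-2}x,\qquad\Delta\mu=\ln\frac{k_1k_{-2}}{k_{-1}k_2}.$$

In the bistable regime, $\Delta\mu\ne0$ and the fixed points are $x_-<x_0<x_+$. The entropy production rates $\Delta\mu\,(k_{-2}x_\pm-k_2)$ of the two phases are distinct. Let $b_{\min}$ and $b_{\max}$ be the smaller and the larger of the barriers $b_\pm=\phi(x_0)-\phi(x_\pm)$. Then

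$$\delta(\tau)=\min\{\tau-b_{\max}+b_{\min},\ 2b_{\min}-b_{\max}\}.\tag{25}$$

Thus $D(\infty)$ grows exponentially for $b_{\max}<2b_{\min}$ and converges to $D_{\rm G}$ for $b_{\max}>2b_{\min}$.

For the parameters of Ref. [3], the fixed points solve $5e^{-\Delta\mu}=(x^2-x+0.2)/x^3$. There are three solutions for every $\Delta\mu$ above a spinodal value. As $\Delta\mu$ increases, $v_-$ decreases, so $b_-$ decreases while $b_+$ increases from zero to infinity. Exponential growth is therefore restricted to a bounded interval around the transition, although the model is bistable on a half-line.

Our second example shows that the barrier law does not extend to all networks. Consider the reactions $lX\rightleftharpoons(l+1)X$ for $l=0,\dots,4$, with backward constants $(6,1,11,1,1)$. The forward constants $(1,1,11,1,6)$ give

$$v_--v_+=(x-1)^5,\qquad v_+(1)=20,\qquad\bar j(x)=(6x-1+6x^4-x^5)\ln6,$$

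so that $\bar j'(1)=25\ln6>0$.

For small $s>0$, let $H(y)=y^2(y-s)^2[(y-1)^2+s]$. This polynomial has two zero minima at $y=0$ and $y=s$, separated by a barrier $\simeq s^4/16$. It has a third minimum near $y=1$ with value $\simeq s$, behind a maximum near $y=2/3$ with value $\simeq16/729$.

We change the forward constants by $O(\eta)$ so that $v_--v_+=(\eta^5/6)\,[H'((x-1)/\eta)+\theta]$. For small $\eta$, they remain positive, and

$$\phi(1+\eta y)=\text{const}+\frac{\eta^6}{120}\,\big[H(y)+\theta y+O(\eta)\big].$$

The parameter $\theta$ changes only the rate of $\emptyset\to X$. The difference between the first two minima is strictly monotonic in $\theta$ and vanishes at some $\theta=O(\eta)$. Since $\bar j$ is increasing near $x=1$, we have $J_1<J_2<J_3$. The entropy production therefore jumps at this value of $\theta$, and $J_3\ne J$.

Result 2 applies with the maximizer $i=3$. Letting first $\eta$ and then $s$ tend to zero, we find

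$$\frac{\delta(\infty)}{\Phi_2}\simeq\frac{16/729}{s^4/16}\to\infty.$$

At this first-order transition, the fluctuations are governed by an attractor whose probability is exponentially small.

## V. Conclusion

We have shown that the stationary distribution and the local current determine the variance of a current in a confined reversible network. The formula holds at every observation time, up to a power of the volume. It proves the barrier law of Ref. [3] for two coexisting attractors with distinct currents, and it gives the exponent that replaces the barrier in general. It also locates the boundary between Gaussian and exponentially large fluctuations, both in parameter space and in time.

We have not determined the power of the volume in the exponential regime, nor the behavior at $\delta=0$ beyond subexponential growth. If currents or maximizers are degenerate, Eq. (21) need not be an equality, but Eq. (16) still applies.

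## Appendix A: Reaction paths and the nonequilibrium potential

We first show that any $n,n'\in\Lambda$ are joined by a reaction path $n_0,\dots,n_\ell$ with

$$\ell\le C(1+|n|+|n'|),\qquad\big|n_k-n-(k/\ell)(n'-n)\big|\le C.\tag{A1}$$

A related bound on path lengths is due to Leroux [13].

Write $n\sim n'$ if the two vectors are connected by reactions. This is an equivalence relation on $\mathbb N^d$, and it is preserved when the same vector in $\mathbb N^d$ is added to both sides. By a theorem of Eilenberg and Schützenberger [14], any such relation is a finite union of sets of the form

$$\Big\{(e,e')+\sum_ia_i(p_i,p_i'):\ a_i\in\mathbb N\Big\},$$

each with finitely many nonzero periods $(p_i,p_i')\in\mathbb N^{2d}$.

For such a set, $e\sim e'$ and $e+p_i\sim e'+p_i'\sim e+p_i'$. A fixed sequence of reactions thus replaces $p_i$ by $p_i'$ in any state that contains $e+p_i$. Starting from $n=e+\sum_ia_ip_i$, we perform these replacements in proportion, so that $\lfloor sa_i\rfloor$ of type $i$ are done at stage $s\in[0,1]$. At the end, we replace $e$ by $e'$.

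At stage $s$, the state is $n+s(n'-n)+O(1)$ and the number of reactions is $s\ell+O(1)$. Since $\sum_ia_i\le C(|n|+|n'|)$ and $|n'-n|\le C\ell$, this proves Eq. (A1).

We now prove Eq. (18). Let $|n|,|n'|\le R\Omega$ and $|n-n'|\le\eta\Omega$, with $R$ fixed and $\eta$ small. On the path (A1) from $n$ to $n^\circ$, all components of $n_k$ are at least $ck-C$. By Eqs. (1) and (7), step $k$ changes $\ln\pi$ by at most $C\ln[C\Omega/(1+k)]$. Following a fraction $\sqrt\eta$ of this path therefore changes $\ln\pi$ by at most $C\Omega\sqrt\eta\ln(1/\eta)$. We do the same from $n'$.

The two end points are at most $\eta\Omega+C$ apart, and their components are at least $c\sqrt\eta\,\Omega$. Their difference is a sum of at most $C\eta\Omega$ reaction vectors. For small $\eta$, these reactions can be performed in any order while all components stay above $c\sqrt\eta\,\Omega/2$. Each changes $\ln\pi$ by at most $C\ln(1/\eta)$. Altogether,

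$$\Omega^{-1}|\ln\pi(n)-\ln\pi(n')|\le C\sqrt\eta\,\ln(1/\eta)$$

for large $\Omega$.

Every positive point of $\mathcal X$ is approached by $\Lambda/\Omega$, because all reactions are available along the segment joining it to $n^\circ/\Omega$. Such points are dense in $\mathcal X$. Since some state of $B$ has $\pi\ge1/P$, the Arzelà–Ascoli argument gives Eq. (18) along a subsequence, with $\min\phi=0$. The growth of $\phi$ follows from Eq. (5).

For (L1), we approximate a continuous path by a polygon with vertices in $\Lambda/\Omega$ and apply Eq. (A1) to each side. Conversely, a reaction path inside a well stays in a bounded region by Eq. (5), and it interpolates to a continuous path in the convex set $\mathcal X$. In both directions, Eq. (18) compares the heights.

## Appendix B: Relation between the potential and the attractors

We use the exponential law of large numbers [15]. On a fixed time interval, uniformly over a compact set of initial points, the probability that $n_t/\Omega$ deviates from the solution $x_t$ of the rate equation by more than a given amount is at most $e^{-c\Omega}$.

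Let $n/\Omega\to x$. By stationarity, every ball around $x_t$ has probability at least $\pi(n)/2$. Hence $\phi(x_t)\le\phi(x)$, which is the familiar Lyapunov property of the potential [16]. Trajectories are therefore bounded, $\phi$ is constant on the connected limit set $\mathcal A_i$, and $\phi\ge\phi_i$ on its basin.

For the strict inequality in (L2), take $x\notin\mathcal A_i$ in the basin. Choose a compact neighborhood $N$ of $\mathcal A_i$ inside the basin, with $x\notin N$. For some fixed time $t$, the flow maps $N\cup\{x\}$ into the interior of $N$. In the stationary state, entering and leaving $\Omega N$ between times $0$ and $t$ are equally probable. Thus

$$\pi(n)/2\le\pi(\Omega N)\,e^{-c\Omega}\le e^{-\Omega[\phi_i+c-o(1)]},$$

which gives $\phi(x)>\phi_i$.

For (L3), approximate $x$ by points $x'$ in the basin of one attractor $\mathcal A_i$, and choose $N$ as before. The trajectory from $x'$ crosses the boundary of $N$, so $\phi(x')\ge\min_{\partial N}\phi>\phi_i$. By continuity, $\phi(x)>\phi_i$. The segment from $x$ to $x'$, followed by this trajectory, shows that $\Phi(x,\mathcal A_i)=\phi(x)$.

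Finally, by (L2), any limit of $\pi$ conditioned on $\Omega N$ is supported on $\mathcal A_i$. For smooth $g$ supported in the interior of $N$, the identity $\langle Lg(n/\Omega)\rangle=0$ shows that $F\cdot\nabla g$ has zero mean under this limit. The limit is therefore invariant under the flow, which identifies $J_i$ for fixed points and limit cycles.

## Appendix C: Calculation of the diffusion coefficient in the Gaussian regime

Here we prove Result 3. It suffices to treat finite $t$, since $D(\infty)$ can be approximated by choosing $t$ large enough for each $\Omega$. We set $\xi=(n-\Omega x_1)/\sqrt\Omega\in\mathcal S$ and $A=F'(x_1)$.

We first bound the moments of $\xi$. Choose a positive definite quadratic form $Q$ on $\mathcal S$ with $A\xi\cdot\nabla Q\le-cQ$. If $N$ is a small ball around $x_1$, Taylor expansion gives, for each integer $p\ge1$,

$$L(1+Q)^p\le-c(1+Q)^p+C_p\qquad\text{on }\Omega N.$$

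By (L3) and Eq. (5), the complement of $\Omega N$ contributes an exponentially small amount to the average of any polynomial. Hence $\langle L(1+Q)^p\rangle=0$ implies that all moments of $\xi$ are bounded. In particular, there is a state $z$ with $|\xi_z|\le C$ and $\pi(z)\ge1/P$.

Next, we use the system-size expansion [17]. On polynomials in $\xi$, the generator expands as $L=\sum_{k\ge0}\Omega^{-k/2}L_k$. Each $L_k$ preserves polynomials, and

$$L_0=A\xi\cdot\nabla+\tfrac12\sum_\rho v_\rho(x_1)(S_\rho\cdot\nabla)^2.$$

On homogeneous polynomials of positive degree, the eigenvalues of $A\xi\cdot\nabla$ are sums of eigenvalues of $A$, and so they are nonzero. The second term of $L_0$ lowers the degree. Every polynomial thus equals $L_0$ of a polynomial plus a constant.

For any order $m$, we can therefore solve recursively for polynomials $\psi_k$, starting from $\psi_0=y\cdot\xi$, such that

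$$\psi=\sum_{k=0}^m\Omega^{(1-k)/2}\psi_k(\xi),\qquad j+L\psi=\text{const}+\Omega^{-m/2}\,\mathcal R,$$

where $\mathcal R$ is a polynomial in $\xi$ and $\Omega^{-1/2}$. The function $r=j-\Omega J_\Omega+L\psi$ has zero mean, so $\|r\|\le C\Omega^{-m/2}$.

The current decomposes as

$$Z(t)-\Omega J_\Omega t=\mathcal M(t)+\psi(n_0)-\psi(n_t)+\int_0^tr(n_u)\,du,$$

where the martingale $\mathcal M$ has jumps $\gamma_\rho+\nabla_\rho\psi$. By the moment bounds, its variance is $2t\Omega[D_{\rm G}+o(1)]$. The boundary term has variance $O(\Omega)$, which is negligible as $t\to\infty$. It remains to show that $V_r(t)=o(\Omega)$.

Choose $\kappa>0$ such that all states with $\pi\ge e^{-\kappa\Omega}$ lie in $\Omega N$. Consider a well $W\not\ni z$ at a level $\varepsilon\ge\varepsilon_*$. If $\varepsilon<e^{-\kappa\Omega}$, we use Eq. (20) with $\eta<\min\{\kappa/2,|\delta|\}$. Since $|r|\le P$ on $W$, its term in $\Gamma_r'$ is exponentially small.

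If $\varepsilon\ge e^{-\kappa\Omega}$, we show below that

$$\pi(W)\le P\varepsilon,\tag{C1}$$

with a power $P$ independent of $m$. Then $M_r(W)^2/\varepsilon\le\pi(W)\|r\|^2/\varepsilon\le P\|r\|^2$. Equations (15) and (17) yield $V_r(t)\le P\Omega^{-m}+o(1)$, again with $P$ independent of $m$. Taking $m$ large proves Eq. (24).

To prove Eq. (C1), we use a radial barrier function of the kind familiar from elliptic equations. Let $\zeta=\xi-\xi_z$ and $g=|\zeta|^{-2p}$. On $\Omega N$, the drift of $\xi$ is at most $C(1+|\zeta|)$, all rates are of order $\Omega$, and

$$(S_\rho\cdot\nabla)^2g=|\zeta|^{-2p-2}\Big[4p(p+1)\frac{(S_\rho\cdot\zeta)^2}{|\zeta|^2}-2p|S_\rho|^2\Big].$$

For $|n-z|\ge R$ with $R$ large, the third-order Taylor remainder of $Lg$ is at most $C_p|\zeta|^{-2p-2}/R$. The $S_\rho$ span $\mathcal S$. For large $p$ and $R=R(p)$, we therefore have in this region

$$Lg\ge p\,|\zeta|^{-2p}\big(c_1p/|\zeta|^2-C_1\big),\qquad LQ\le C_2-c_2|\zeta|^2,$$

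with constants independent of $p$.

Choose $s$ such that $C_2-c_2s^2\le-2$. Then choose $p$ so large that $c_1p/(2s)^2-C_1\ge1$ and $(C_2+1)C_1p\,4^{-p}\le1$. The function $\Psi=Q-(C_2+1)s^{2p}g$ satisfies

$$L\Psi\le\begin{cases}C_2-(C_2+1),&|\zeta|\le s,\\-2,&s\le|\zeta|\le2s,\\-2+(C_2+1)C_1p\,4^{-p},&|\zeta|\ge2s.\end{cases}$$

Thus $L\Psi\le-1$ on $\Omega N$ for $|n-z|\ge R$. If $W$ avoids the ball $|n-z|<R$, then $|\Psi|\le P$ on $\overline W$, and Eq. (8) gives Eq. (C1).

If $W$ meets this ball, we erase the loops from the path (A1) and obtain a path of bounded length from $W$ to $z$. By Eq. (7), all its states have $\pi\ge1/P$. Since $z\notin W$, the level satisfies $\varepsilon\ge1/P$, and Eq. (C1) follows from $\pi(W)\le1$.
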